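\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Existence of vortex rings with a prescribed signature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q31, 76B47, 35R35}
\keywords{Vortex rings, magnetic relaxation, Grad--Shafranov equation}

\begin{abstract}
We prove that the 3d Euler equations have a steady vortex ring, with or without swirl, whose nested stream tori enclose prescribed volumes and azimuthal fluxes, as predicted by Moffatt. The rings are weak solutions of least energy. For smooth data without swirl, the velocity can be taken locally bounded in the core.
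\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with steady flows of an ideal fluid in a uniform stream,
\begin{equation}\label{euler}
\dv(u\otimes u)+\nabla P=0,\quad \dv u=0\quad\text{in }\R^3,\qquad u+Ue_z\in L^2(\R^3).
\end{equation}
Here $u$ is the velocity, $P$ is the pressure and $U>0$. In the frame at rest at infinity, such a flow is a wave of finite energy traveling with speed $U$. By a weak solution we mean a solenoidal field $u\in -Ue_z+L^2$ such that $\int u\otimes u:\nabla X\dd x=0$ for all solenoidal $X\in C_c^\infty(\R^3)$.

The basic examples are vortex rings. They are axisymmetric, and their vorticity is confined to a \emph{core} filled with nested stream tori. Explicit solutions include Hill's vortex \cite{Hi} and the Hicks--Moffatt vortex with swirl \cite{M69}. Large families were constructed by variational methods \cite{FB,Ni,FT,Tu} and by perturbation, see e.g.\ \cite{RS}. In these works one chooses the nonlinearity of an elliptic equation for the stream function $\Psi$. The sizes of the stream tori and the winding of the stream lines are determined only afterwards, by the solution.

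In 1986 and 1988, Moffatt \cite{M86,M88} proposed to prescribe these geometric quantities instead. He attached two functions to a ring: the volume $V(t)$ inside the torus $\Psi=t$, and the azimuthal flux $W(t)$ through its cross section. The pair $(V,W)$ is called the \emph{signature}. It is conserved when the field is transported by an axisymmetric incompressible motion. Moffatt regarded $u$ as a magnetic field in a viscous, perfectly conducting fluid and let it relax. This led him to predict that \emph{every signature is realized by at least one steady vortex ring}, possibly with tangential discontinuities.

The argument presupposes that the relaxation converges to an equilibrium. Such convergence is a well-known difficulty, cf.\ \cite{BFV}, and to our knowledge the prediction has not been proved, even without swirl. We prove it in the class of weak solutions. Throughout, $\Psi$ is normalized so that the core is $\{\Psi>0\}$ and $\max\Psi=1$. The value of $\Psi$ on the axis is $-\gamma$, where $\gamma\ge0$ is the flux constant. Precise definitions are given in Section 2.

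\begin{thm}\label{main}
Let $U>0$ and $\gamma\ge0$. Let $(V,W)$ be the signature of an arbitrary axisymmetric field of finite energy with nested stream tori.

\textup{(a)} There exists an axisymmetric weak solution of \eqref{euler} with signature $(V,W)$. Its stream function is continuous, the sets $\{\Psi>t\}$ for $0\le t<1$ are nested open solid tori, and $ru^\theta$ is a function of $\Psi$. The flow is smooth and irrotational outside the closure of the core. This closure has finite volume, and it is compact if $\gamma>0$.

\textup{(b)} Suppose that $V,W\in C^2(0,1]$ and $V'<0$. Then $P+|u|^2/2$ is a function of $\Psi$ in the core. If $W=0$, the solution can be chosen locally bounded in the core. If moreover $\gamma>0$, $V\in C^2[0,1]$ and $V'(0)<0$, it can be chosen in $L^\infty(\R^3)$.
\end{thm}

There is no smallness condition, and the speed is independent of the signature. With swirl, we obtain the bounds in (b) for the given $V$ and a sequence of flux functions converging to $W$, see Theorem \ref{thmB}. We do not prove them for every $W$. We also do not exclude vortex sheets in the closed core or, for $\gamma=0$, a thin unbounded tail of the core along the axis.

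Our solutions minimize the energy among fields with the given signature. This principle goes back to Kruskal and Kulsrud \cite{KK}, Arnold \cite{Ar} and Grad, Hu and Stevens \cite{GHS}. The closest rigorous work that we know is that of Laurence and Stredulinsky \cite{LS} on planar equilibria with prescribed topology. Versions with finitely many constraints are studied in \cite{EST}. By a different method, convex integration, Enciso, Pe\~nafiel-Tom\'as and Peralta-Salas \cite{EPP} obtained H\"older continuous steady flows conjugate to a given smooth field. That construction neither preserves axisymmetry nor minimizes the energy.

We use the stream function setting and the Steiner symmetrization of Fraenkel and Berger \cite{FB}. After symmetrization, nestedness of the tori is equivalent to quasi-concavity of $\Psi_+$ on the equator. This condition confines the tori and survives weak limits. Boundedness of the velocity is harder, because the nonlinearity of the equation is an unknown Lagrange multiplier. We estimate it by combining an inequality for the level sets of the pressure with an identity that comes from relabeling the tori.

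\section{The signature}

\subsection{Nested tori}
Let $(r,\theta,z)$ be cylindrical coordinates. On $\R^2_+=\{(z,r)\mid r>0\}$ we use the measure $\mathrm d\sigma=r^{-1}\mathrm dz\,\mathrm dr$. Let $\cH$ be the completion of $C_c^\infty(\R^2_+)$ in the norm $\|\psi\|=(\int|\nabla\psi|^2\dd\sigma)^{1/2}$. A pair $(\psi,\Gamma)\in\cH\times L^2(\sigma)$ defines a solenoidal field
\[
u=w+\frac{\Gamma}{r}e_\theta,\qquad w=\frac1r(\partial_r\Psi\,e_z-\partial_z\Psi\,e_r),\qquad \Psi=\psi-\frac U2r^2-\gamma .
\]
We set $q=|w|=|\nabla\Psi|/r$. The energy is
\[
E[u]=\frac12\int_{\R^3}|u+Ue_z|^2\dd x=\pi\int_{\R^2_+}(|\nabla\psi|^2+\Gamma^2)\dd\sigma .
\]
We call $u$ a \emph{ring field} if $\Psi_+=\max\{\Psi,0\}$ and $\Gamma$ have the following properties.
\begin{itemize}
\item[(R1)] $\Psi_+$ is continuous, $\Psi_+\le1$, and $\{\Psi_+\ge t\}$ is a compact subset of $\R^2_+$ for $t>0$.
\item[(R2)] $\Omega_t=\{\Psi_+>t\}$ is connected or empty for every $t\ge0$.
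\item[(R3)] $\Gamma=0$ a.e.\ outside $\Omega=\Omega_0$.
\end{itemize}
Rotating $\Omega_t$ about the axis gives a set $\cC_t\subset\R^3$, and $\cC=\cC_0$ is the core. For $0<t\le 1$ we put
\[
V_u(t)=|\cC_t|,\qquad W_u(t)=\int_{\Omega_t}u^\theta\dd z\dd r=\int_{\Omega_t}\Gamma\dd\sigma .
\]
Both functions are right-continuous. A \emph{signature} is a pair $(V_u,W_u)$, where $u$ is a ring field with $\max\Psi_+=1$. We call it \emph{regular} if $V,W\in C^2(0,1]$ and $T=-V'>0$ on $(0,1]$.

\subsection{Examples}
On a smooth torus $\Psi=t$ with $q>0$, a particle completes a meridional circuit in time $-V'(t)/2\pi$, while its angle $\theta$ increases by $-W'(t)$. So the signature prescribes both frequencies of the motion on every torus.

Let $V\in C[0,1]\cap C^1(0,1]$ and $W\in C^1(0,1]$ satisfy
\[
V(1)=W(1)=0,\qquad \sup V'<0,\qquad \int_0^1\frac{W'^2}{|V'|}\dd t<\infty .
\]
Then $(V,W)$ is a signature for all $U$ and $\gamma$. Indeed, let $\rho$ be the distance from $(0,R)\in\R^2_+$, with $R$ large. Set $\Psi=V^{-1}(2\pi^2R\rho^2)$ and $\Gamma=2\pi r^2(W'/V')(\Psi)$ in the disk $2\pi^2R\rho^2<V(0)$. Extend $\Gamma$ by zero, and extend $\Psi$ by negative values so that $\psi$ is Lipschitz with compact support. These conditions allow the logarithmic divergence of $V'$ at $t=0$ that occurs for Hill's vortex.

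\subsection{A free-boundary problem}
A smooth steady ring has a Bernoulli function $H(\Psi)=P+|u|^2/2$ and a circulation function $\Gamma(\Psi)$. It solves the Grad--Shafranov equation
\[
-L\Psi=-r^2H'(\Psi)+\Gamma\Gamma'(\Psi)\ \ \text{in }\Omega,\qquad L\Psi=0\ \ \text{outside }\overline\Omega,
\]
where $L=\partial_z^2+\partial_r^2-r^{-1}\partial_r$. In Moffatt's problem, $\Omega$, $H$ and $\Gamma$ are all unknown. We look for them by solving
\begin{equation}\label{min}
E_0=\inf\{E[u]\mid u\text{ is a ring field},\ V_u=V,\ W_u=W\}.
\end{equation}

\subsection{Existence of least energy rings}
A ring field is \emph{symmetric} if $\psi$ is non-negative, even in $z$ and non-increasing in $|z|$. Theorem \ref{main} will follow from two results on \eqref{min}.

\begin{thm}\label{thmA}
For every signature, \eqref{min} has a symmetric minimizer. Every symmetric minimizer $u$ has the following properties.
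\begin{itemize}
\item[(i)] It is a weak solution of \eqref{euler}, and $\Gamma$ is a function of $\Psi$.
\item[(ii)] $\Psi$ is continuous in $\R^2_+$, and $\Omega_t$ is a simply connected domain for $0\le t<1$. For a.e.\ $t\in(0,1)$, the set $\{\Psi=t\}$ is a rectifiable Jordan curve bounding $\Omega_t$.
\item[(iii)] The set $\overline\cC$ has finite volume and lies in a cylinder $\{r\le R\}$. If $\gamma>0$, it is compact and disjoint from the axis. Outside $\overline\cC$, the field $u$ is smooth and irrotational.
\item[(iv)] If the signature is regular, there is $H\in L^1_{\rm loc}(0,1]$ such that \eqref{euler} holds in $\cC$ with $P=H(\Psi)-|u|^2/2$.
\end{itemize}
\end{thm}

\begin{thm}\label{thmB}
Let $(V,W)$ be regular. There exist signatures $(V,W_k)$ and corresponding symmetric minimizers $u_k$, each locally bounded in its core, such that $\|W_k-W\|_{L^2(0,1)}\to0$ and $\|u_k-u\|_{L^2(\R^3)}\to0$ for some minimizer $u$ of \eqref{min}. If $W=0$, then $W_k=0$. If
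\begin{equation}\label{glob}
\gamma>0,\qquad V,W\in C^2[0,1],\qquad V'(0)<0,
\end{equation}
then $u_k\in L^\infty(\R^3)$.
\end{thm}

\section{A variational principle}

\subsection{Symmetrization}
Suppose that $\psi$ is even in $z$ and non-increasing in $|z|$, and that (R1) holds. Then (R2) is equivalent to quasi-concavity of $r\mapsto\Psi_+(0,r)$. In this case each non-empty $\Omega_t$ has the form
\begin{equation}\label{shape}
\Omega_t=\{r_-<r<r_+,\ |z|<Z(r)\}
\end{equation}
with $Z$ positive and lower semicontinuous. In particular, it is simply connected.

\begin{prop}\label{sym}
Every ring field can be replaced by a symmetric one with the same $V_u$, $W_u$ and no larger energy. The energy decreases strictly unless $\Gamma$ is a function of $\Psi_+$.
\end{prop}

\begin{proof}
The functions $g(\Psi_+)\in L^2(\sigma)$ with $g(0)=0$ form a closed subspace, which contains $1_{\Omega_t}$ for $t>0$. We replace $\Gamma$ by its orthogonal projection $g(\Psi_+)$. This preserves $W_u$, and it lowers the energy unless $\Gamma=g(\Psi_+)$.

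Let $\psi^*$ be the Steiner symmetrization of $\psi_+$ in $z$. Then $\psi^*\in\cH$ and $\|\psi^*\|\le\|\psi\|$ by \cite[Appendix I]{FB}. The corresponding $\Psi^*_+$ is the symmetrization of $\Psi_+$. It satisfies (R1), since symmetrization does not increase the modulus of continuity \cite{BS}. It satisfies (R2), since the projection of $\Omega_t$ to the $r$-axis is an interval and is unchanged. We set $\Gamma^*=g(\Psi^*_+)$. Equimeasurability on each line $r=\text{const}$ shows that $V_u$, $W_u$ and $\int\Gamma^2\dd\sigma$ are preserved.
\end{proof}

A continuous function on an open set is \emph{monotone} if its maximum and minimum over the closure of any relatively compact open subset are attained on the boundary. Almost every level set of a monotone $W^{1,2}_{\rm loc}$ function in the plane is an embedded one-dimensional topological manifold \cite{Nt}. It has locally finite length by the coarea formula \cite{MSZ}.

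\begin{prop}\label{jordan}
Let $u$ be a symmetric ring field and $t_*=\max\Psi_+>0$. For a.e.\ $t\in(0,t_*)$, the set $\{\Psi_+=t\}$ is a rectifiable Jordan curve whose inside is $\Omega_t$.
\end{prop}

\begin{proof}
Let $D\Subset\{0<\Psi_+<t_*\}$ be open. The minimum over $\overline D$ is attained on $\partial D$, by monotonicity in $|z|$. Let $m=\max_{\partial D}\Psi_+$. The connected set $\Omega_m$ misses $\partial D$ and contains a point outside $D$, so it misses $D$. Thus $\Psi_+$ is monotone in $\{0<\Psi_+<t_*\}$, and almost every level set is a finite disjoint union of rectifiable Jordan curves.

Inside any of these curves $\Psi_+\ge t$, again by monotonicity in $|z|$. Since the level set has no interior, the inside meets $\Omega_t$ and therefore contains it. Two such curves would be nested, with $\Psi_+=t$ between them. This is impossible.
\end{proof}

\subsection{Weighted inequalities}
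Every $\psi\in\cH$ satisfies
\begin{equation}\label{hardy}
\int\frac{\psi^2}{r^3}\dd z\dd r\le\|\psi\|^2,\qquad
\int_\R\psi(z,r)^2\dd z\le\frac{r^2}2\|\psi\|^2,\qquad
\int_0^\infty\sup_z\psi^2\,\frac{\mathrm dr}{r^2}\le\|\psi\|^2 .
\end{equation}
The first is Hardy's inequality, and the second follows from $\psi=\int_0^r\partial_r\psi$. The third follows from the first and $\sup_z\psi^2\le\int|\psi\,\partial_z\psi|\dd z$.

\begin{lem}\label{conf}
Let $u$ be a ring field with $\|\psi\|\le A$. The volume of $\{\Psi\ge0\}\subset\R^3$ is at most $8\pi A^2/U^2$. Suppose also that $u$ is symmetric and $V_u(1/4)\ge v>0$. Then $\Omega\subset\{r\le R\}$. For $t\ge0$ with $\gamma+t>0$, the set $\Omega_t$ lies in a compact set $N_t\subset\R^2_+$. Here $R$ and $N_t$ depend on $u$ only through $A$ and $v$.
\end{lem}

\begin{proof}
Since $\psi\ge Ur^2/2$ on $\{\Psi\ge0\}$, Hardy's inequality gives the volume bound. For the rest we may assume $t\le1/4$. Put $c=\gamma+t$ and $\ell=Ur^2/2+c$. As $\psi>\ell$ on the set \eqref{shape}, the other two inequalities in \eqref{hardy} give
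\[
Z(r)\le\frac{A^2r^2}{4\ell^2},\qquad
\frac{U^2}{12}(r_+^3-r_-^3)+c^2\Big(\frac1{r_-}-\frac1{r_+}\Big)\le A^2 ,
\]
where the term with $c^2$ is absent if $c=0$. Let $c>0$. Then $Z$ and $rZ$ are bounded, and so $v\le4\pi\int rZ\dd r\le C(r_+-r_-)$. Since $r_+^3-r_-^3\ge r_+^2(r_+-r_-)$, we obtain an upper bound for $r_+$. Since $r_+\ge v/C$, we obtain a positive lower bound for $r_-$.

If $c=0$, then $r_-$ is bounded above because $\Omega\supset\Omega_{1/4}$. Hence so is $r_+$.
\end{proof}

\subsection{Compactness of ring fields}

\begin{lem}\label{comp}
Let $u_n$ be symmetric ring fields with bounded energy and $V_{u_n}(1/4)\ge v>0$. Along a subsequence, $(\psi_n,\Gamma_n)\rightharpoonup(\psi,\Gamma)$ in $\cH\times L^2(\sigma)$, and $(\psi,1_\Omega\Gamma)$ defines a symmetric ring field $u$ such that
\[
E[u]\le\liminf E[u_n],\qquad V_{u_n}\to V_u,\quad W_{u_n}\to W_u\quad\text{a.e.\ in }(0,1).
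\]
If $\max\Psi_+=1$, then $(\Psi_n)_+\to\Psi_+$ locally uniformly.
\end{lem}

\begin{proof}
Put $f_n=(\Psi_n)_+$ and $f=\Psi_+$. We may assume that $f_n\to f$ a.e. By Lemma \ref{conf}, $t_*=\operatorname{ess\,sup}f\in[1/4,1]$. Fix $s\in(0,t_*)$. For large $n$, the area of $\{f_n>s\}$ exceeds $\pi\rho_0^2$ for some $\rho_0>0$.

Let $D\Subset\R^2_+$ be a disk of radius at most $\rho_0$. We claim that $g_n=\min\{f_n,s\}$ attains its extrema over $\overline D$ on $\partial D$. For the minimum this follows from symmetry. Suppose that $m=\max_{\partial D}f_n<s$. The connected set $\{f_n>m\}$ misses $\partial D$ and is too large to lie in $D$. So it misses $D$, and the claim follows.

Estimating the oscillation on concentric circles and integrating in the radius gives Lebesgue's inequality
\[
(\osc_{D_\rho}g_n)^2\log(\rho_1/\rho)\le C\int_{D_{\rho_1}}|\nabla f_n|^2,\qquad \rho<\rho_1\le\rho_0 .
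\]
Thus $g_n\to\min\{f,s\}$ locally uniformly. Letting $s\uparrow t_*$ shows that $f$ is continuous and that $f(0,\cdot)$ is quasi-concave. It also gives the last assertion. Since $\{f>t\}\subset N_t$, the conditions (R1) and (R2) hold.

For all but countably many $t>0$, the set $\{f=t\}$ is null. For these $t$, we have $1_{\{f_n>t\}}\to1_{\{f>t\}}$ in $L^2(N_t)$. This gives the convergence of $V_{u_n}(t)$ and $W_{u_n}(t)$. The energy inequality is weak lower semicontinuity.
\end{proof}

\section{Least energy rings}

\subsection{The Euler equations}
We call a field $X\in C_c^\infty(\R^3)$ \emph{meridional} if it is axisymmetric and $X^\theta=0$. Let $\Phi_s$ be its flow and $J_s=\det D\Phi_s$. For a ring field $u$, set
\[
u_s=(J_s^{-1}D\Phi_s\,u)\circ\Phi_s^{-1}.
\]
This field has the stream function $\Psi\circ\Phi_s^{-1}$, and the measure $u_s^\theta\dd z\dd r$ is the push-forward of $u^\theta\dd z\dd r$. Its function $\psi_s$ equals $\psi\circ\Phi_s^{-1}+U(r^2-r^2\circ\Phi_s^{-1})/2$. The first term lies in $\cH$, because $\Phi_s$ is bi-Lipschitz and changes $r$ by a bounded factor. The second lies in $\cH$, because it is smooth, has bounded support and is $O(r^2)$. Thus $u_s$ is a ring field, and
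\begin{equation}\label{push}
W_{u_s}=W_u,\qquad V_{u_s}(t)=\int_{\cC_t}J_s\dd x .
\end{equation}
The difference $u_s-u$ is solenoidal with compact support, so it has mean zero. Hence the term of $E$ linear in $u$ does not vary, and a change of variables gives
\begin{equation}\label{inner}
\frac{\mathrm d}{\mathrm ds}E[u_s]\Big|_{s=0}=\int\Big(u\otimes u:\nabla X-\frac12|u|^2\dv X\Big)\dd x .
\end{equation}

\begin{lem}\label{exist}
The problem \eqref{min} has a symmetric minimizer. Every minimizer is a weak solution of \eqref{euler} with $\Gamma=g(\Psi_+)$.
\end{lem}

\begin{proof}
Existence and the form of $\Gamma$ follow from Proposition \ref{sym} and Lemma \ref{comp}. By averaging over rotations, it suffices to test with axisymmetric solenoidal fields. The reflection $x_2\mapsto-x_2$ splits such a field into a meridional part and an azimuthal part, both smooth and solenoidal.

For the meridional part, \eqref{push} shows that $u_s$ is admissible, and we apply \eqref{inner}. For the azimuthal part $X=r\xi(z,r)e_\theta$, we have $u\otimes u:\nabla X=g(\Psi_+)\,w\cdot\nabla\xi$, where $r\nabla\xi$ is bounded. Let $g_k$ equal $g$ where $|g|\le k$ and $t>1/k$, and zero elsewhere. Then $g_k(\Psi_+)w$ has compact support away from the axis. It is solenoidal, with stream function $\int_0^{\Psi_+}g_k$. Therefore $\int g_k(\Psi_+)w\cdot\nabla\xi\dd x=0$. We conclude by dominated convergence.
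\end{proof}

\subsection{The exterior flow}

\begin{lem}\label{ext}
For a minimizer, $\Psi$ is continuous in $\R^2_+$, and $u$ is harmonic and irrotational in $\R^3\setminus\overline\cC$.
\end{lem}

\begin{proof}
In a disk $D\Subset\R^2_+$, the difference $\int_D(|\nabla\psi|^2-|\nabla\Psi|^2)\dd\sigma$ depends only on boundary values. So $\Psi$ minimizes $\int_D|\nabla\Psi|^2\dd\sigma$ among functions with the same boundary values and the same positive part.

If $\overline D\cap\overline\Omega=\emptyset$, the $L$-harmonic replacement of $\Psi$ is non-positive and hence admissible. Thus $L\Psi=0$ in $D$. So $\nabla\times u$ vanishes outside $\overline\cC$, except possibly on the axis. It also vanishes there, because it belongs to $H^{-1}_{\rm loc}$ and a line has zero capacity. Being solenoidal, $u$ is harmonic outside $\overline\cC$.

Let $x_0\in\partial\Omega\cap\R^2_+$ and $\eta>0$. There are arbitrarily small circles about $x_0$ on which $\Psi$ is continuous with oscillation less than $\eta$. They meet the connected set $\Omega$, so $\Psi>-\eta$ on them. Comparison with $\max\{\Psi,-\eta\}$ shows that $\Psi\ge-\eta$ a.e.\ inside. Together with the continuity of $\Psi_+$, this proves that $\Psi$ has a continuous representative, which vanishes on $\partial\Omega\cap\R^2_+$.
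\end{proof}

\subsection{Bernoulli's law}
For a ring field, the coarea formula gives a non-negative $K\in L^1(0,1)$ such that, for bounded Borel functions $g$,
\begin{equation}\label{K}
\int_\cC g(\Psi)q^2\dd x=\int_0^1gK\dd t .
\end{equation}

\begin{lem}\label{bern}
A minimizer with a regular signature satisfies Theorem \ref{thmA} (iv).
\end{lem}

\begin{proof}
The map $\Psi$ pushes $\mathrm dx$ on $\cC$ forward to $T\dd t$. It pushes $\sigma$ on $\Omega$ forward to $n\dd t$, where $n$ and $1/n$ are locally bounded in $(0,1]$. We have $\Gamma=-(W'/n)(\Psi)$, and the energy of the swirl is $\pi\int W'^2/n\dd t$.

Let $X$ be meridional with support in $\cC_{t_0}$, where $t_0>0$. Let $d(t)$ be the conditional mean of $\dv X$ given $\Psi=t$, with respect to $\mathrm dx$. Let $d_1(t)$ be that of $\dv X-2X^r/r$, with respect to $\sigma$. The densities corresponding to $T$ and $n$ for $u_s$ are
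\[
T_s=T(1+sd+O(s^2)),\qquad n_s=n(1+sd_1+O(s^2)),
\]
uniformly in $t$.

We restore the volumes by the relabeling $\Lambda_s=V^{-1}\circ V_{u_s}$. This map is the identity for $t\le t_0$, and $\Lambda_s'=T_s/T(\Lambda_s)$. Therefore, in the Lipschitz norm,
\[
\Lambda_s(t)=t+s\lambda(t)+o(s),\qquad (T\lambda)'=Td,\qquad \lambda(1)=0,\qquad \lambda=0\ \text{ for }t\le t_0.
\]
Take the stream function $\Lambda_s\circ\Psi\circ\Phi_s^{-1}$, and choose $\Gamma$ as the function of it that gives the flux $W$. The resulting field is admissible in \eqref{min}. The energy of its swirl is $\pi\int W'(\Lambda_s)^2\Lambda_s'^2/n_s\dd t$. Its meridional velocity is that of $u_s$ multiplied by $\Lambda_s'$. Differentiation at $s=0$ yields
\[
\int\Big(u\otimes u:\nabla X-\frac12|u|^2\dv X\Big)\dd x+\int_0^1(A\lambda'+A_1\lambda)\dd t=0,
\]
where $A=K+2\pi W'^2/n$ and $A_1=2\pi W'W''/n$. Here the term containing $d_1$ supplies the azimuthal part of the first integral. Define
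\[
H(t)=\frac{A(t)}{T(t)}+\int_t^1\frac{A_1T-AT'}{T^2}\dd t' .
\]
By integration by parts, the second integral equals $\int HTd\dd t=\int H(\Psi)\dv X\dd x$. This is the assertion for meridional $X$. General test fields are treated as in Lemma \ref{exist}.
\end{proof}

\section{Boundedness of the velocity}

\subsection{A penalized problem}
In this section $(V,W)$ is regular. We fix $\delta>0$ and minimize
\[
E_\varepsilon[u]=E[u]+\frac1{2\varepsilon}\int_0^1(V_u-V)^2\dd t+\frac\pi\delta\int_0^1(W_u-W)^2\dd t
\]
over all ring fields. The infimum is at most $E_0$. For small $\varepsilon$, the bound $E_\varepsilon[u]\le E_0+1$ forces $V_u(1/4)\ge V(1/2)/2$, since $V_u$ and $V$ are monotone. Proposition \ref{sym}, Lemma \ref{comp} and Fatou's lemma therefore give a symmetric minimizer $u_\varepsilon$. If $W=0$, it has no swirl.

We fix a sequence $\varepsilon\to0$ along which Lemma \ref{comp} gives a limit $u^\delta$. Then $V_{u^\delta}=V$, so the positive parts of the stream functions converge locally uniformly.

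Fix $t_0\in(0,1/8)$ and let $O=\Omega_{t_0}$. Under the assumption \eqref{glob}, take instead $t_0=0$ and $O=\R^2_+$. We drop the index $\varepsilon$. Constants $C$ may depend on $\delta$, $t_0$ and the sequence, but not on its term $\varepsilon$, which is assumed small. By Lemma \ref{conf}, $\Omega_{t_0}$ lies in a fixed compact subset of $\R^2_+$.

For $t\le1$, define
\[
H(t)=\frac{U^2}2+\frac1\varepsilon\int_0^{t_+}(V_u-V),\qquad \Gamma(t)=\frac1\delta\int_0^{t_+}(W-W_u).
\]
The bound $E_\varepsilon[u]\le E_0$ and Lemma \ref{conf} give
\begin{equation}\label{basic}
\varepsilon|H'|+\varepsilon\int_0^1H'^2\dd t+|\Gamma|\le C,\qquad |\Gamma'|\le C\ \text{ on }(t_0,1).
\end{equation}
Since $V_u=V+\varepsilon H'$, every Lipschitz function $g$ with $g(0)=0$ satisfies
\begin{equation}\label{layer}
\int_\cC g(\Psi)\dd x=\int_0^1g'V_u\dd t=\int_0^1gT\dd t+\varepsilon\int_0^1g'H'\dd t .
\end{equation}

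\begin{prop}\label{EL}
We have $ru^\theta=\Gamma(\Psi)$. With $P=H(\Psi)-|u|^2/2$,
\begin{equation}\label{weak}
\int(u\otimes u:\nabla X+P\dv X)\dd x=0
\end{equation}
for all meridional $X$. The function $G=K+\varepsilon H'^2/2+\pi\delta\Gamma'^2$ has a Lipschitz representative on $[t_0,1]$, and
\begin{equation}\label{G}
G'=TH'+2\pi W'\Gamma',\qquad G\ge K\ge0,\qquad \int_0^1G\dd t\le C .
\end{equation}
\end{prop}

\begin{proof}
The first assertion follows by varying $ru^\theta$ on compact subsets of $\Omega$. The second follows from \eqref{push} and \eqref{inner}.

For $\eta\in C_c^\infty(0,1)$, replace $\Psi$ by $\Psi+s\eta(\Psi)$ and keep $u^\theta$ fixed. This gives a ring field for small $s$. The first penalty becomes
\[
\frac1{2\varepsilon}\int_0^1\big(V_u(t)-V(t+s\eta(t))\big)^2(1+s\eta'(t))\dd t ,
\]
and the second changes in the same way. The derivative of $E$ at $s=0$ is $\int K\eta'\dd t$. Hence $\int(G\eta'+(TH'+2\pi W'\Gamma')\eta)\dd t=0$. The integral bound follows from $E_\varepsilon[u]\le E_0$ and $|\cC|\le C$.
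\end{proof}

\begin{lem}\label{HG}
We have $|H-G/T|\le C$ on $[t_0,1]$. In particular, $H\ge-C$ there.
\end{lem}

\begin{proof}
By \eqref{G}, the derivative $(H-G/T)'=GT'/T^2-2\pi W'\Gamma'/T$ is bounded in $L^1(t_0,1)$. So $|H-G/T-c_\varepsilon|\le C$ for some constant $c_\varepsilon$, which we have to bound.

By uniform convergence, we can fix an axisymmetric $\phi\in C_c^\infty(\R^3)$ with $\phi\ge0$ and $\int\phi=1$, supported in $\cC_{1/2}$ for all small $\varepsilon$. Let $\phi_R$ be its translate by $Re_z$. We test \eqref{weak} with $X=\xi e_z$, where $\xi=\int_{-\infty}^z(\phi-\phi_R)\dd z'$. For $v=u+Ue_z$,
\[
u\otimes u:\nabla X=v^zv\cdot\nabla\xi-Uv^z\partial_z\xi-Uu\cdot\nabla\xi .
\]
The last term integrates to zero, and the integrals of the other two are bounded independently of $R$. Also $P=H(\Psi)-U^2/2+Uv^z-|v|^2/2\in L^1+L^2$, so $\int P\phi_R\dd x\to0$ as $R\to\infty$. Hence $|\int P\phi\dd x|\le C$, and so $|\int H(\Psi)\phi\dd x|\le C$.

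Next apply \eqref{layer} to $g=\eta G$, where the cutoff $\eta$ vanishes on $[0,1/4]$ and equals $1$ on $[1/2,1]$. By \eqref{basic} and \eqref{G}, we obtain $\int G(\Psi)\phi\dd x\le C$. Therefore $|c_\varepsilon|\le C$.
\end{proof}

If $t_0>0$, this lemma and \eqref{G} allow us to choose $t_1\in(t_0,2t_0)$ with
\begin{equation}\label{t1}
H(t_1)\le C .
\end{equation}
If $t_0=0$, then \eqref{t1} holds with $t_1=0$.

\subsection{Stagnation points}
From now on, derivatives and unmarked integrals refer to the $(z,r)$-plane, which we identify with $\mathbb C$. We write $w=u^z+iu^r$, so that $\nabla\Psi=irw$, and set
\[
Q=w^2,\qquad p=H(\Psi)-\frac{q^2}2 .
\]
We do not know that $w$ is continuous. Its square is better behaved, like the Hopf differential of a stationary map. The equation \eqref{weak} reads
\begin{equation}\label{plane}
r^{-1}\dv(rw\otimes w)+\nabla p=r^{-2}\Gamma\Gamma'\nabla\Psi\quad\text{in }O,
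\end{equation}
or equivalently
\begin{equation}\label{hopf}
\tfrac12(\partial_z-i\partial_r)Q=-r^{-1}u^rw+(r^{-2}\Gamma\Gamma'-H')\nabla\Psi .
\end{equation}
The right-hand side is locally bounded by $C_\varepsilon(|Q|+|Q|^{1/2})$. Elliptic regularity first improves $Q\in L^1_{\rm loc}$ to $Q\in L^s_{\rm loc}$ for $s<2$, and then to $Q\in W^{1,s}_{\rm loc}(O)$ for all $s<\infty$. Hence $q=|Q|^{1/2}$ is continuous, $\Psi$ is locally Lipschitz, and $p\in W^{1,s}_{\rm loc}(O)$.

On $O\cap\{q>0\}$, let $\alpha$ be the gradient of a local branch of $\frac12\arg Q$. The next identity is an axisymmetric, conjugate form of the equation for the direction of a planar flow used in \cite{HN}.

\begin{prop}
In $O\cap\{q>0\}$ we have
\begin{equation}\label{conj}
\frac{\nabla p-\beta}{q^2}=-i\alpha,\qquad \dv\frac{\nabla p-\beta}{q^2}=0,
\end{equation}
where $\beta=r^{-1}u^rw+r^{-2}\Gamma\Gamma'\nabla\Psi$ satisfies $|\beta|\le C(q^2+q)/r$.
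\end{prop}

\begin{proof}
Let $\mathcal R\xi=Q\bar\xi/|Q|$ be the reflection across the direction of $w$. The left-hand side of \eqref{hopf} equals $\mathcal R(\nabla q^2/2-iq^2\alpha)$. Since $\mathcal Rw=w$ and $\mathcal R\nabla\Psi=-\nabla\Psi$, applying $\mathcal R$ to \eqref{hopf} gives the first identity. The second holds because $\alpha$ is locally a gradient.
\end{proof}

Let $t_*=\max\Psi_+\ge1/4$, and consider the compact set
\[
S=\{t_1,t_*\}\cup\{\Psi(x)\mid x\in\overline{\Omega_{t_1}},\ q(x)=0\}.
\]

\begin{lem}\label{sard}
The set $S$ is null. For a.e.\ $t\in(t_1,t_*)$,
\begin{equation}\label{turn}
\int_{\{\Psi=t\}}\alpha\cdot\frac wq\dd l=2\pi .
\end{equation}
\end{lem}

\begin{proof}
Write $Q=Q_1+iQ_2$. Then $|\nabla Q|^2=|(\partial_z-i\partial_r)Q|^2-2\det\nabla Q$. For $\kappa>0$, the form $(|Q|^2+\kappa^2)^{-1/2}\mathrm dQ_1\wedge\mathrm dQ_2$ has a smooth rotationally invariant primitive on $\mathbb C$ of norm at most $1$. Also $|(\partial_z-i\partial_r)Q|^2\le C_\varepsilon|Q|$ locally. So for $0\le\zeta\in C_c^\infty(O)$, integration by parts gives
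\[
\int\frac{\zeta|\nabla Q|^2}{(|Q|^2+\kappa^2)^{1/2}}\le C_\varepsilon\int\zeta+2\int|\nabla\zeta||\nabla Q| .
\]
Hence $1_{\{q>0\}}|\nabla Q|/q\in L^2_{\rm loc}(O)$.

By Proposition \ref{jordan} and the coarea formula,
\[
\int_{t_1}^{t_*}\osc_{\{\Psi=t\}}h\dd t\le\int_{\Omega_{t_1}}|\nabla h||\nabla\Psi|
\]
for smooth $h$, and by approximation for $h\in W^{1,3}_{\rm loc}(O)$. For $h=\log(q^2+\kappa)$, the right-hand side stays bounded as $\kappa\to0$. The oscillation tends to infinity on each level that contains both zeros and non-zeros of $q$. By Fatou's lemma these levels form a null set. So do the levels on which $q\equiv0$, by the coarea formula. Thus $|S|=0$.

We next show that a Jordan level curve with $t\notin S$ is of class $C^1$. Near one of its points, choose a continuous root $\tilde w$ of $Q$. Then $w=\pm\tilde w$ a.e. Taking the scalar product of \eqref{plane} with $\tilde w$ gives $\dv(r\tilde w)=0$. So $ir\tilde w=\nabla\tilde\Psi$ for a $C^1$ function $\tilde\Psi$ without critical points. As $\nabla\Psi$ is parallel to $\nabla\tilde\Psi$, the function $\Psi$ depends locally on $\tilde\Psi$ alone. The curve is therefore locally a union of level arcs of $\tilde\Psi$. Being locally connected with empty interior, it is locally a single arc.

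For a.e.\ $t$, the function $\Psi$ is differentiable with gradient $irw\ne0$ at almost every point of the curve, and this gradient points into $\Omega_t$. So $w/q$ is the counterclockwise unit tangent. By the theorem of turning tangents, $Q$ has winding number $2$ along the curve. Mollify $Q$. For the mollified functions, the integral in \eqref{turn} is $\pi$ times the winding number. By the coarea formula, a subsequence of these integrals converges to that of $Q$ for a.e.\ $t$ in any compact subinterval of $(t_1,t_*)\setminus S$. This proves \eqref{turn}.
\end{proof}

\subsection{Uniform estimates}
The weight $q^{-2}$ in \eqref{conj} is singular at stagnation points. Their total contribution has a sign, because the level curves are nested.

\begin{lem}\label{level}
For $c>H(t_1)$, the set $A_c=\Omega_{t_1}\cap\{p>c\}$ satisfies
\[
\int_{A_c}|\nabla p|\le C\int_{A_c}(1+q^2).
\]
\end{lem}

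\begin{proof}
The set $H(S)$ is compact and null, since $H$ is Lipschitz. Let $\chi$ be smooth and non-decreasing, with $\chi(c)=0$ and $\chi'$ compactly supported in $(c,\infty)\setminus H(S)$. Consider
\[
\varphi=\chi(p)-\chi(H(\Psi))\quad\text{in }\Omega_{t_1}.
\]
Near $\partial\Omega_{t_1}$ we have $p\le H(\Psi)<c$, so $\varphi=0$. At a zero of $q$ we have $p=H(\Psi)\in H(S)$, so $\varphi=0$ nearby. Hence $\varphi$ is a test function for \eqref{conj}. Since $\nabla\Psi\cdot(-i\alpha)=-|\nabla\Psi|\,\alpha\cdot w/q$, the coarea formula and \eqref{turn} give
\[
\int_{\Omega_{t_1}}\chi'(p)\frac{\nabla p\cdot(\nabla p-\beta)}{q^2}
=-2\pi\int_{t_1}^{t_*}(\chi\circ H)'\dd t=-2\pi\chi(H(t_*))\le0 .
\]
By the Cauchy--Schwarz inequality, with integrals over $\Omega_{t_1}$,
\[
\int\chi'(p)\frac{|\nabla p|^2}{q^2}\le\int\chi'(p)\frac{|\beta|^2}{q^2}\le C\int\chi'(p)(1+q^2).
\]
A second application gives $\int\chi'(p)|\nabla p|\le C\int\chi'(p)(1+q^2)$. Let $\chi'$ increase to the indicator function of $(c,\infty)\setminus H(S)$. Since $\nabla p=0$ a.e.\ on $p^{-1}(H(S))$, the lemma follows.
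\end{proof}

\begin{lem}\label{Hbound}
We have $|H|\le C$ on $[t_1,1]$.
\end{lem}

\begin{proof}
Put $H_*=\max_{[t_1,1]}H$, $p_*=\sup_{\Omega_{t_1}}p$ and $c_0=H(t_1)_++1$. By \eqref{t1} and Lemma \ref{HG}, it suffices to bound $H_*$ when $H_*>c_0$.

On $A_{c_0}$ we have $q^2=2(H(\Psi)-p)\le2H_*$. Together with the energy bound, this gives $\|1+q^2\|_{L^3(A_{c_0})}\le CH_*^{2/3}$. Apply the embedding $W^{1,1}_0\subset L^2$ to $(p-c)_+$ on $\Omega_{t_1}$. By Lemma \ref{level},
\[
(c'-c)|A_{c'}|^{1/2}\le CH_*^{2/3}|A_c|^{2/3},\qquad c'>c\ge c_0 .
\]
Stampacchia's iteration \cite[Chapter II, Lemma B.1]{KS} shows that $|A_c|=0$ for $c=c_0+CH_*^{2/3}|A_{c_0}|^{1/6}$. Thus
\begin{equation}\label{pstar}
p_*\le C+CH_*^{2/3}.
\end{equation}
If $H_*\le p_*$, we are done. Otherwise take $\max\{p_*,c_0\}<\lambda<H_*$, and let $g=(H-\lambda)_+1_{(t_1,1]}$. This function is Lipschitz, and $g'H'\ge0$. So \eqref{layer} gives $\int_\cC g(\Psi)\dd x\ge\int gT\dd t>0$. Where $g(\Psi)>0$, we have $q^2\ge2(\lambda-p_*)$. By \eqref{K}, \eqref{G} and Lemma \ref{HG},
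\[
2(\lambda-p_*)\int gT\dd t\le\int gK\dd t\le\int gG\dd t\le(H_*+C)\int gT\dd t .
\]
Letting $\lambda\uparrow H_*$ yields $H_*\le2p_*+C$. With \eqref{pstar}, this bounds $H_*$.
\end{proof}

\begin{lem}\label{ubound}
The limit $u^\delta$ is locally bounded in its core. Under \eqref{glob}, $u^\delta\in L^\infty(\R^3)$.
\end{lem}

\begin{proof}
If $t_0>0$, let $D$ be a disk compactly contained in the set $\Omega_{2t_0}$ of $u^\delta$. If $t_0=0$, let $D\Subset\R^2_+$ be any disk. By uniform convergence and Lemma \ref{Hbound}, we have $D\subset O$ and $|H(\Psi)|\le m$ in $D$, with $m\ge1$ independent of small $\varepsilon$.

Set $y=\log\max\{1,-p/(2m)\}$. On $\{y>0\}$ we have
\[
2\le|p|\le q^2\le3|p|,\qquad \nabla p=-|p|\nabla y,\qquad |\beta|\le C_Dq^2 .
\]
For $c>0$ and $\zeta\in C_c^\infty(D)$, we test \eqref{conj} with $\zeta^2(y-c)_+$ and obtain
\[
\int\zeta^2|\nabla(y-c)_+|^2\le C_D\int|\nabla\zeta|^2(y-c)_+^2+C_D\int_{\{y>c\}}\zeta^2 .
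\]
By De Giorgi's estimate \cite[Chapter 7]{Gi}, these inequalities imply $y\le C_D(1+\|y\|_{L^2(D)})$ in the concentric disk of half the radius. Since $y^2\le Cq^2$, the right-hand side is bounded. So $q^2=2(H(\Psi)-p)$ is bounded there uniformly in $\varepsilon$, and so is $u^\theta$ by \eqref{basic}. These bounds pass to the weak limit. As $t_0>0$ is arbitrary, the first assertion follows.

Under \eqref{glob}, we obtain a bound on a neighborhood of the closed core, which is compact and away from the axis. Elsewhere the mean value property gives a bound, once we know that $u^\delta$ is harmonic there. This follows from Lemma \ref{ext}, because $u^\delta$ is a minimizer for its own signature. Indeed, if $\tilde u$ has the same signature as $u^\delta$, then
\begin{equation}\label{limit}
E[u^\delta]+\frac\pi\delta\|W_{u^\delta}-W\|_{L^2}^2\le\liminf_{\varepsilon\to0}E_\varepsilon[u_\varepsilon]\le E[\tilde u]+\frac\pi\delta\|W_{u^\delta}-W\|_{L^2}^2 ,
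\end{equation}
and the middle term is at most $E_0$.
\end{proof}

\subsection{Convergence to a least energy ring}

\begin{proof}[Proof of Theorem \ref{thmA}]
Existence and (i) are Lemma \ref{exist}. Part (ii) follows from Lemma \ref{ext}, \eqref{shape} and Proposition \ref{jordan}. Part (iii) follows from Lemmas \ref{conf} and \ref{ext}. Part (iv) is Lemma \ref{bern}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By \eqref{limit}, $u^\delta$ is a symmetric minimizer for $(V,W_{u^\delta})$, with
\[
E[u^\delta]\le E_0,\qquad \|W_{u^\delta}-W\|_{L^2}^2\le\delta E_0/\pi .
\]
It has no swirl if $W=0$, and it satisfies the bounds of Lemma \ref{ubound}. Along a sequence $\delta_k\to0$, Lemma \ref{comp} gives a limit $u$ of $u_k=u^{\delta_k}$ with signature $(V,W)$. Then
\[
E_0\le E[u]\le\liminf E[u_k]\le\limsup E[u_k]\le E_0 .
\]
So $u$ is a minimizer, the cutoff $1_\Omega$ in Lemma \ref{comp} removes no energy, and the convergence is strong.
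\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A simply connected domain in $\R^2_+$ is homeomorphic to a disk, so it generates an open solid torus. Part (a) and Bernoulli's law therefore follow from Theorem \ref{thmA}. If $W=0$, any of the fields $u_k$ in Theorem \ref{thmB} is a symmetric minimizer for $(V,0)$ with the bounds asserted in (b).
\end{proof}

\begin{rem}
For $\gamma=0$, the problem \eqref{min} allows the core to leave the axis. In Moffatt's relaxation it would remain joined to the axis by the zero level of $\Psi$. This can be imposed as well. Let $a=\inf\{r\mid(z,r)\in\Omega\}$, and add the condition $\Psi(0,r)\ge0$ for a.e.\ $r<a$.

The condition is preserved by symmetrization, by relabeling and by the truncation from below in Lemma \ref{ext}. For symmetric fields it means that $\Psi(0,\cdot)\ge0$ on $(0,r_*)$ whenever $\Psi_+(0,r_*)>0$. It therefore passes to the limit in Lemma \ref{comp}, and it is preserved by flows that commute with $z\mapsto-z$. Such flows suffice in the variational identities, because $u^z$ and $\Gamma$ are even in $z$ and $u^r$ is odd. In Lemma \ref{ext}, we use harmonic replacement away from the segment $\{0\}\times(0,a]$. The truncation argument applies at points of this segment, since small circles about them cross it.

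Thus Theorems \ref{thmA} and \ref{thmB} hold in the restricted class, with one change: the flow is smooth and irrotational outside the union of $\overline\cC$ and the disk $\{z=0,\ r\le a\}$, on which $\Psi=0$.
\end{rem}

\end{document}
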